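\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{alg}{Algorithm}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{The Classical ADMM for Nonsmooth Optimization on Matrix Manifolds:\\ Convergence and Sharp Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

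\begin{document}
\maketitle

\begin{abstract}
We study the classical alternating direction method of multipliers (ADMM) for nonsmooth optimization on a compact manifold. Whether its two standard instances, SOC and MADMM, converge has been a long-standing question. We answer it for the unmodified methods and without nondegeneracy assumptions. With any sufficiently large fixed penalty $\rho$, both methods reach $O(1/\rho)$-stationarity within $O(\rho^3)$ iterations. With slowly increasing penalties every accumulation point is stationary, and for subanalytic data the whole primal sequence converges. A fixed penalty cannot guarantee more. We construct a single problem on the unit circle on which, for every large $\rho$, both methods oscillate forever at exactly the accuracy given by our upper bounds. The positive results also cover inequality constraints and, more generally, ADMM with two nonsmooth nonconvex blocks.
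\end{abstract}

\section{Introduction}
Many models in data analysis and scientific computing combine a nonsmooth regularizer with a manifold constraint. They take the form
\begin{equation}\label{eqn:problem}
\min_{Q}\ \{f(Q)+\psi(Q)\},\quad \mathrm{s.t.}\ Q\in\cM,
\end{equation}
where $\cM\subset\R^n$ is a compact $C^2$ embedded submanifold, $f$ has a Lipschitz gradient, and $\psi$ is convex and Lipschitz. Three examples on the Stiefel manifold $\mathrm{St}(d,r)=\{Q\in\R^{d\times r}:Q^\top Q=I_r\}$ motivate this paper.
\begin{enumerate}
\item {\bf Compressed modes~\cite{ozolins}.} Here $f(Q)=\mathrm{tr}(Q^\top HQ)$ for a discretized Hamiltonian $H$, and $\psi$ is a multiple of the $\ell_1$-norm.
\item {\bf Sparse principal component analysis (SPCA)~\cite{manpg}.} This is the same model with $-H$ a covariance matrix.
\item {\bf Constrained SPCA~\cite{zhou}.} Bounds on the correlations of the components are added. This leads to the more general problem
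\begin{equation}\label{eqn:constrained}
\min_Q\ \{f(Q)+\psi(h_1(Q))\},\quad \mathrm{s.t.}\ Q\in\cM,\ h_2(Q)\le0 .
\end{equation}
\end{enumerate}

Two of the earliest algorithms for \eqref{eqn:problem} are the splitting method for orthogonality constraints (SOC) of Lai and Osher~\cite{soc} and the manifold ADMM (MADMM) of Kovnatsky, Glashoff and Bronstein~\cite{madmm}. Both are the textbook ADMM applied to a splitting of \eqref{eqn:problem}, and both remain standard baselines. Zhou, Bao, Ding and Zhu~\cite{zhou} point out that it is not known whether these methods converge to a KKT point, and that the multiblock ADMM for \eqref{eqn:constrained} also lacks a guarantee. This gap is one of their reasons for developing an augmented Lagrangian method. Later work obtained guarantees by changing the iteration (Sec.~\ref{sec:related}). To our knowledge, the question about the original methods has remained open.

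\subsection*{The Main Contributions}
We give a two-sided answer. Let $\sigma$ be the near-stationarity measure \eqref{eqn:sigma}, and let $g_k$ be the KKT residual computed by the method itself. The following statements hold for MADMM and SOC. The first two also hold for the ADMM for \eqref{eqn:constrained} under the Mangasarian--Fromovitz constraint qualification (MFCQ).
\begin{enumerate}[(i)]
\item \emph{A fixed penalty gives a guaranteed accuracy.} For every large $\rho$, the first $K$ iterates satisfy
\[
\frac1K\sum_{k=1}^K\sigma(z_k)^2=O\Big(\frac{\rho}{K}+\frac1{\rho^2}\Big),\qquad
\frac1K\sum_{k=1}^K\norm{g_k}^2=O\Big(\frac{\rho^2}{K}+\frac1{\rho}\Big).
\]
So $\rho\asymp1/\eps$ yields an $\eps$-stationary iterate within $O(\eps^{-3})$ iterations (Theorem~\ref{thm:complexity}).
\item \emph{Increasing penalties give convergence.} Let $\rho_k=(k+k_0)^s$. If $s\in(1/3,1]$, every accumulation point is a KKT point. If $s\in(3/5,1]$ and the data are subanalytic, the whole primal sequence converges (Theorems~\ref{thm:complexity} and~\ref{thm:last}). This covers every instance of compressed modes and SPCA.
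\item \emph{A fixed penalty does not give convergence, and (i) is sharp.} There is one instance of \eqref{eqn:problem} on $\mathrm{St}(2,1)$ such that, for every large $\rho$ and suitable starting points, the terms $\rho^{-2}$ and $\rho^{-1}$ in (i) are both attained up to constants (Theorem~\ref{thm:failure}).
\end{enumerate}
The main tool is a new Lyapunov function for ADMM. It does not require either block to be smooth, and its error per iteration is only $O(\rho^{-3})$.

Sec.~\ref{sec:background} collects preliminaries and earlier work. Sec.~\ref{sec:framework} presents the framework and the Lyapunov function. The convergence theorems are proved in Sec.~\ref{sec:convergence} and the counterexample in Sec.~\ref{sec:failure}. Sec.~\ref{sec:conclusion} concludes.

\section{Background}\label{sec:background}
\subsection{Preliminaries}
We write $\partial$ for the limiting subdifferential~\cite{rw} and $\delta_S$ for the indicator function of a set $S$. A compact $C^2$ submanifold has a constant $\kappa_\cM$ such that
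\begin{equation}\label{eqn:reach}
\inner{\nu}{Q'-Q}\le\kappa_\cM\norm\nu\,\norm{Q'-Q}^2\quad\text{for all }Q,Q'\in\cM\text{ and all }\nu\text{ normal to $\cM$ at }Q .
\end{equation}
Let $F$ be a function that is continuous on its compact domain $\cC$. A point $u$ is \emph{stationary} if $0\in\partial F(u)$. We measure stationarity by
\begin{equation}\label{eqn:sigma}
\sigma(z):=\inf_{u\in\cC}\big\{\norm{z-u}+\dist(0,\partial F(u))\big\}.
\end{equation}
The function $\sigma$ is $1$-Lipschitz and vanishes exactly at the stationary points. For \eqref{eqn:problem}, a point $Q\in\cM$ with $\sigma(Q)\le\eps$ is $O(\eps)$-stationary in the sense commonly used for this problem~\cite{xu}.

If $F$ is subanalytic and $\bar u$ is stationary, then \cite[Theorem 3.1]{bdl} provides $\vartheta<1$ and $c$ such that $|F(u)-F(\bar u)|^\vartheta\le c\dist(0,\partial F(u))$ for $u\in\cC$ near $\bar u$. Near a nonstationary point, $\dist(0,\partial F(u))$ is bounded away from zero. Covering $\cC$ by finitely many such neighborhoods, we see that the set $\cV$ of stationary values is finite, and that for some $\vartheta\in[1/2,1)$ and $c>0$,
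\begin{equation}\label{eqn:loj}
\dist(F(u),\cV)^\vartheta\le c\,\dist(0,\partial F(u)),\quad\forall\,u\in\cC .
\end{equation}

\subsection{Operator Splitting Methods on Manifolds}\label{sec:related}
MADMM splits \eqref{eqn:problem} as $Q=R$. It minimizes the augmented Lagrangian over $Q\in\cM$, applies the proximal map of $\psi$ to obtain $R$, and updates the multiplier. SOC introduces a third copy $P$ with $P=Q$ and $P=R$. It minimizes over the unconstrained variable $P$, which carries $f$. Then it projects onto $\cM$ to obtain $Q$, applies the proximal map to obtain $R$, and updates both multipliers.

The existing guarantees concern other iterations. Li, Ma and Srivastava~\cite{lms} smooth $\psi$ and obtain the complexity $O(\eps^{-4})$. Yuan~\cite{yuan} obtains $O(\eps^{-3})$ with a varying smoothing parameter. Deng, Jin, Hu and Wang~\cite{aradmm} reach the same order without smoothing, by adapting the dual stepsize and the penalty. Si, Deng and Huang~\cite{si} design a single-loop variant with a fixed penalty and an $O(\eps^{-2})$ bound for the KKT residual; their analysis rests on controlling the multiplier increments. For the augmented Lagrangian method with the classical multiplier update, the bound $O(\eps^{-3})$ is proved in~\cite{xu}. Our aim is not a faster variant, but to determine what the classical ADMM does.

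\subsection{Nonconvex ADMM in Euclidean Spaces}
With a fixed penalty, the ADMM studied here is equivalent to Douglas--Rachford splitting~\cite{eb}. The standard nonconvex analyses~\cite{lipong,tp,wyz} require one block to have a Lipschitz gradient. This lets them bound the change in the multiplier by the change in the primal variable. For MADMM and SOC both blocks are nonsmooth, so this bound is not available.

We use several known ideas. Moreau envelopes serve as Lyapunov functions for subgradient methods in~\cite{dd}, and on the Stiefel manifold in~\cite{stiefelsub}. Our Lyapunov function is a two-point modification of the Moreau envelope. The passage to a nearby almost stationary point in Lemma~\ref{lem:envelope} follows~\cite{dil}. \L ojasiewicz arguments with summable errors appear in~\cite{lmq}. Our counterexample builds on the fact that Douglas--Rachford iterates for two subspaces spiral slowly when the angle between them is small~\cite{angle}.

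\section{An ADMM Framework}\label{sec:framework}
\subsection{Algorithm}
We consider the problem of minimizing $F:=\varphi_1+\varphi_2$ over $\R^N$.

\begin{assumption}\label{ass:main}
The functions $\varphi_1,\varphi_2:\R^N\to\R\cup\{+\infty\}$ are closed, and $\cC:=\dom\varphi_1\cap\dom\varphi_2$ is nonempty and compact. There is $L\ge1$ such that, for $i=1,2$:
\begin{enumerate}[label=(A\arabic*)]
\item $\varphi_i(u)\ge\varphi_i(y)-L\norm{u-y}-L\norm{u-y}^2$ for all $y\in\cC$ and all $u$;
\item $\varphi_i(u')\ge\varphi_i(u)+\inner{\omega}{u'-u}-L(1+\norm\omega)\norm{u'-u}^2$ for all $u,u'$ and $\omega\in\partial\varphi_i(u)$;
\item $\norm\lambda\le L(1+\norm{a+\lambda})$ whenever $a\in\partial\varphi_1(x)$, $\lambda\in\partial\varphi_2(z)$ and $\norm{x-z}\le1/L$;
\item $\dist(z,\cC)\le L\norm{x-z}$ for all $x\in\dom\varphi_1$ and $z\in\dom\varphi_2$.
\end{enumerate}
\end{assumption}
By (A1), $F$ is continuous on $\cC$. The constant $L$ can always be enlarged.

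\begin{alg}[The classical ADMM]\label{alg:admm}
Choose $z_0\in\cC$, a multiplier with $\norm{\lambda_0}\le L$, and penalties with $0\le\rho_{k+1}-\rho_k\le L$. For $k=0,1,\dots$, set
\begin{align*}
x_{k+1}&\in\argmin_x\big\{\varphi_1(x)+\inner{\lambda_k}{x}+\tfrac{\rho_k}2\norm{x-z_k}^2\big\},\\
z_{k+1}&\in\argmin_z\big\{\varphi_2(z)-\inner{\lambda_k}{z}+\tfrac{\rho_k}2\norm{x_{k+1}-z}^2\big\},\\
\lambda_{k+1}&=\lambda_k+\rho_k(x_{k+1}-z_{k+1}).
\end{align*}
\end{alg}

The methods of the introduction correspond to the following choices.
\begin{enumerate}[(a)]
\item \emph{MADMM:} $\varphi_1=f+\delta_\cM$ and $\varphi_2=\psi$.
\item \emph{SOC:} $\varphi_1(P,P')=f(P)+\delta_{\{0\}}(P-P')$ and $\varphi_2(Q,R)=\delta_\cM(Q)+\psi(R)$. The updates of $Q$ and $R$ do not depend on each other, so together they form one block.
\item \emph{ADMM for \eqref{eqn:constrained}:} $\varphi_1(Q,Y,S)=f(Q)+\delta_{\cM'}(Q,Y,S)$ and $\varphi_2(Q,Y,S)=\psi(Y)+\delta_{\R^q_-}(S)$, where $\cM'=\{(Q,h_1(Q),h_2(Q)):Q\in\cM\}$. The first component contributes a proximal term to the $Q$-update. If $h_1$ is the identity, as in constrained SPCA, this component can be deleted, which gives the plain multiblock ADMM.
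\end{enumerate}

\begin{proposition}\label{prop:examples}
Assumption~\ref{ass:main} holds in cases (a) and (b). It holds in case (c) if $h_1,h_2$ are $C^2$, the problem is feasible, and the MFCQ holds at all feasible points. In each case the stationary points of $F$ correspond to the KKT points of the original problem.
\end{proposition}
\begin{proof}
Condition (A1) follows from the Lipschitz continuity of $\nabla f$ and $\psi$. Condition (A2) follows from the same facts, convexity, and \eqref{eqn:reach} applied to $\cM$ or $\cM'$. Put $g=a+\lambda$.

In case (a), $\lambda$ is bounded and $\cC=\dom\varphi_1$, which gives (A3) and (A4).

In case (b), let $x=(P,P)$, $z=(Q,R)$ and $\lambda=(\Gamma,\Lambda)$. The two components of $g$ add up to $\nabla f(P)+\Gamma+\Lambda$. Both $\nabla f(P)$ and $\Lambda$ are bounded when $\norm{x-z}\le1$, so (A3) holds. Since $(Q,Q)\in\cC$ and $\norm{Q-R}\le\sqrt2\norm{x-z}$, (A4) holds.

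In case (c), let $x=(Q,h_1(Q),h_2(Q))$ and $\lambda=(0,\Lambda,\Gamma)$. Here $\Lambda$ is bounded, and $\Gamma$ is normal to $\R^q_-$ at the last component of $z$. The inclusion $g-\lambda\in\partial\varphi_1(x)$ shows that $\sum_i\Gamma_i\,\mathrm{grad}\,[h_2(Q)]_i$ has norm $O(1+\norm g)$. When $\norm{x-z}$ is small, this norm is at least a fixed multiple of $\norm\Gamma$. Otherwise a normalized sequence of such $\Gamma$ would, by compactness, contradict the MFCQ. This proves (A3). Under the MFCQ, the distance to the feasible set is locally bounded by a multiple of $\norm{\max\{h_2(Q),0\}}$~\cite{robinson}. Compactness makes this bound global, which gives (A4).

The last claim is the sum rule~\cite[Corollary 10.9]{rw}.
\end{proof}

Throughout the analysis we write
\[
\gamma_k:=1/\rho_k,\qquad g_k:=\rho_k(z_k-x_{k+1}),\qquad a_k:=g_k-\lambda_k,\qquad w_k:=z_k+\gamma_k\lambda_k .
\]
The optimality conditions of the two subproblems give $a_k\in\partial\varphi_1(x_{k+1})$ and, for $k\ge1$, $\lambda_k\in\partial\varphi_2(z_k)$. So $g_k=a_k+\lambda_k$ is the KKT residual of the method. Moreover,
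\begin{equation}\label{eqn:w}
w_k^+:=w_k-\gamma_kg_k=z_k-\gamma_ka_k=z_{k+1}+\gamma_k\lambda_{k+1},\qquad w_{k+1}=w_k^+-(\gamma_k-\gamma_{k+1})\lambda_{k+1},
\end{equation}
and $0\le\gamma_k-\gamma_{k+1}\le L\gamma_k^2$. We always assume $\rho_0\ge\bar\rho$, where $\bar\rho$ is sufficiently large. Unless stated otherwise, $\bar\rho$ and the constants in $O(\cdot)$ depend only on $L$.

\subsection{Boundedness of the Multipliers}
\begin{lemma}\label{lem:bounded}
Algorithm~\ref{alg:admm} is well defined. There is $b$, depending only on $L$, such that $\dist(w_k,\cC)\le b\gamma_k$, $\norm{\lambda_k}\le b$ and $\norm{a_k}\le b$ for all $k$.
\end{lemma}
\begin{proof}
Let $6L\gamma\le1$. By (A1), the function $\varphi_i+\norm{\cdot-w}^2/(2\gamma)$ has a minimizer $u$. Compare $u$ with a point $y\in\cC$. With $t=\norm{u-w}$ and $e=\norm{y-w}$, (A1) gives $t^2-e^2\le2L\gamma(t+e)(1+t+e)$. Hence
\begin{equation}\label{eqn:prox}
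\norm{u-w}\le2\norm{y-w}+3L\gamma .
\end{equation}
This applies to $x_{k+1}$ with center $z_k-\gamma_k\lambda_k$, and to $z_{k+1}$ with center $w_k^+$.

We prove by induction that $\dist(w_k^+,\cC)\le\beta\gamma_k$. The constant $\beta\ge5L$ is fixed below, and $\bar\rho$ is taken large in terms of $\beta$. For $k=0$, \eqref{eqn:prox} gives $\norm{w_0^+-z_0}=\gamma_0\norm{a_0}\le5L\gamma_0$.

Suppose the claim holds for $k-1$. Drop the index $k$ and write $x=x_{k+1}$. Let $c_L$ denote constants that depend only on $L$. By \eqref{eqn:prox}, $\norm\lambda\le2\beta+3L$, so \eqref{eqn:w} gives $e:=\dist(w,\cC)\le(\beta+1)\gamma$. Let $y\in\cC$ be nearest to $w$. Another use of \eqref{eqn:prox} gives
\[
\norm a\le c_L\beta,\qquad\norm{x-y}+\norm{z-y}\le c_L\beta\gamma .
\]
Since $w=z+\gamma\lambda$ and $z=x+\gamma g$, we have the identity
\[
\norm{w^+-y}^2=e^2-\gamma^2\norm g^2-2\gamma\big(\inner a{x-y}+\inner\lambda{z-y}\big).
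\]
By (A2) and (A1), $\inner a{x-y}\ge-L\norm{x-y}-L(2+\norm a)\norm{x-y}^2$, and likewise for $\inner\lambda{z-y}$. So the last term of the identity is at most $c_L\beta\gamma^2$. By (A3) and (A4),
\[
e\le\dist(z,\cC)+\gamma\norm\lambda\le L\gamma(1+2\norm g).
\]
Thus $\gamma^2\norm g^2\ge e^2/(8L^2)-\gamma^2/4$, and
\[
\gamma^{-2}\norm{w^+-y}^2\le\Big(1-\frac1{8L^2}\Big)(\beta+1)^2+\frac14+c_L\beta\le\beta^2
\]
once $\beta$ is large in terms of $L$. This completes the induction. The stated bounds were obtained along the way.
\end{proof}

\subsection{A Lyapunov Function}
For a small constant $\mu>0$, define
\begin{equation}\label{eqn:V}
V_k:=\min_{y,v}\Big\{\varphi_1(y)+\varphi_2(v)+\frac1{2\mu}\norm{w_k-y}^2+\frac1{4\mu}\Big\|w_k-y-\frac{\mu}{\gamma_k}(y-v)\Big\|^2\Big\}.
\end{equation}
Restricting the minimum to $y=v$ would give a Moreau envelope of $F$. Letting $y$ and $v$ separate slightly makes the minimizer reproduce the shift $\gamma_k\lambda_k$ contained in $w_k$, as \eqref{eqn:relations} below shows. Taking $y=v=u$ gives
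\begin{equation}\label{eqn:Vupper}
V_k\le F(u)+\frac3{4\mu}\norm{w_k-u}^2,\quad\forall\,u\in\cC .
\end{equation}

Fix $k\ge1$ and drop the index. For a pair $(y,v)$, put $\xi=w-y$ and $\zeta=\xi-(\mu/\gamma)(y-v)$. Let $u\in\cC$ be nearest to $w$, and let $(y,v)$ be any pair whose value in \eqref{eqn:V} is at most that of $(u,u)$. Define $t$ by $\mu^2t^2=\norm\xi^2+\norm\zeta^2$. For $\gamma\le\mu$, both $\norm{y-u}$ and $\norm{v-u}$ are at most $\mu(3t+b)$. So (A1) gives
\[
\tfrac14t^2\le\tfrac34b^2+2L(3t+b)+2L\mu(3t+b)^2 .
\]
If $\mu\le1/(400L)$, this bounds $t$ by a constant that does not depend on $\mu$. In particular the minimum in \eqref{eqn:V} is attained. Let $(y,v)$ now be a minimizer, and set
\[
\hat g:=\frac{\xi}{\mu}+\frac{\zeta}{2\mu},\qquad\hat\lambda:=-\frac{\zeta}{2\gamma},\qquad\hat a:=\hat g-\hat\lambda .
\]
The optimality conditions are $\hat a\in\partial\varphi_1(y)$ and $\hat\lambda\in\part\varphi_2(v)$. Solving the definitions for $\xi$ and $y-v$ gives
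\begin{equation}\label{eqn:relations}
w-y=\mu\hat g+\gamma\hat\lambda,\qquad y-v=\gamma\hat g+\frac{3\gamma^2}{\mu}\hat\lambda .
\end{equation}
We have $\norm{\hat g}\le2t$ and $\norm{y-v}\le2\gamma t\le1/L$. By (A3), there is $D\ge\max\{b,L\}$, independent of $\mu$, with $\norm{\hat a},\norm{\hat\lambda}\le D$. We now fix
\[
\kappa:=2L(1+D),\qquad\mu:=\min\{1/(400L),\,1/(16\kappa)\}.
\]
Adding two copies of (A2) shows that subgradients $\omega\in\partial\varphi_i(u)$ and $\omega'\in\partial\varphi_i(u')$ of norm at most $D$ satisfy
\begin{equation}\label{eqn:hypo}
\inner{\omega-\omega'}{u-u'}\ge-\kappa\norm{u-u'}^2 .
\end{equation}
Finally, define
\[
\eps_k:=\norm{\hat g_k}+\gamma_k .
\]
Then $\gamma_k\le\eps_k=O(1)$, and $\norm{y_k-v_k}=O(\gamma_k\eps_k)$ by \eqref{eqn:relations}.

\begin{lemma}\label{lem:envelope}
For each $k\ge1$ there are $u_k',u_k\in\cC$ such that
\begin{gather}
\norm{u_k'-w_k}\le\mu\norm{\hat g_k}+O(\gamma_k),\qquad V_k\ge F(u_k')+\tfrac\mu2\norm{\hat g_k}^2-O(\gamma_k\eps_k),\label{eqn:Vlower}\\
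\norm{u_k-w_k}+\dist(0,\partial F(u_k))=O(\eps_k),\qquad|V_k-F(u_k)|=O(\eps_k^2).\label{eqn:near}
\end{gather}
In particular, $\sigma(z_k)=O(\eps_k)$.
\end{lemma}
\begin{proof}
Let $u'\in\cC$ be nearest to $v$, and put $\Phi=\varphi_1(y)+\varphi_2(v)$. By (A4), $u'$ is within $O(\gamma\eps)$ of both $y$ and $v$. By (A1), $\Phi\ge F(u')-O(\gamma\eps)$. Together with \eqref{eqn:relations}, this gives \eqref{eqn:Vlower} and $V=\Phi+O(\eps^2)$.

Apply (A2) at $y$ and at $v$, and note that
\[
\inner{\hat a}{u-y}+\inner{\hat\lambda}{u-v}=\inner{\hat g}{u-u'}+O(\eps^2).
\]
We obtain a constant $C$ such that $F(u)\ge\Phi-C\norm{u-u'}^2-C\eps^2$ for all $u\in\cC$. Let $u_k$ minimize $F+2C\norm{\cdot-u'}^2$. Then
\[
F(u_k)+2C\norm{u_k-u'}^2\le F(u')\le\Phi+O(\eps^2)\le F(u_k)+C\norm{u_k-u'}^2+O(\eps^2).
\]
Hence $\norm{u_k-u'}=O(\eps)$ and $F(u_k)=\Phi+O(\eps^2)$. Since $4C(u'-u_k)\in\partial F(u_k)$, \eqref{eqn:near} follows.
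\end{proof}

The next lemma contains the two estimates on which all our results rest.

\begin{lemma}\label{lem:descent}
There is $C_*$, depending only on $L$, such that for all $k\ge1$,
\begin{equation}\label{eqn:descent}
V_{k+1}\le V_k-\tfrac14\gamma_k\eps_k^2-\tfrac14\gamma_k^2\norm{g_k}^2+C_*\gamma_k^3 .
\end{equation}
Moreover,
\begin{equation}\label{eqn:stable}
\norm{w_j-w_k}=O(\eps_k)\quad\text{whenever }j\ge k\text{ and }\gamma_k+\dots+\gamma_{j-1}\le4 .
\end{equation}
\end{lemma}
\begin{proof}
\emph{A comparison inequality.} Let $(x,z,a,\lambda,g,w,\gamma)$ stand for $(x_{j+1},z_j,a_j,\lambda_j,g_j,w_j,\gamma_j)$. Take any vectors $y,v,\hat a,\hat\lambda$, and put $\hat g=\hat a+\hat\lambda$ and $\hat w=v+\gamma\hat\lambda$. Substituting $z-v=w-\hat w-\gamma(\lambda-\hat\lambda)$ and $x-y=(z-v)+(v-y)-\gamma g$ yields
\begin{equation}\label{eqn:identity}
\inner{a-\hat a}{x-y}+\inner{\lambda-\hat\lambda}{z-v}
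=\inner{g-\hat g}{w-\hat w}-\gamma\norm{g-\hat g}^2+\inner{a-\hat a}{v-y-\gamma\hat g}.
\end{equation}
Now let $j\ge k$, and let $(y,v,\hat a,\hat\lambda)$ be the quantities attached to $V_k$. Put $\hat w_j=v+\gamma_j\hat\lambda$ and $d_j=\norm{w_j-\hat w_j}$. Both $\norm{x-y}$ and $\norm{z-v}$ are at most $d_j+O(\gamma_k)$. By \eqref{eqn:hypo}, the left side of \eqref{eqn:identity} is at least $-4\kappa d_j^2-O(\gamma_k^2)$. The last term on the right is $O(\gamma_k\eps_k)$. Also $\gamma_j\norm{g_j-\hat g}^2\ge\gamma_j\norm{g_j}^2-O(\gamma_k\eps_k)$. Therefore
\begin{equation}\label{eqn:compare}
\inner{g_j-\hat g}{w_j-\hat w_j}\ge\gamma_j\norm{g_j}^2-4\kappa d_j^2-O(\gamma_k\eps_k).
\end{equation}

\emph{Proof of \eqref{eqn:descent}.} Take $j=k$ and drop the index. By \eqref{eqn:relations}, $w-\hat w=\mu\hat g+O(\gamma\eps)$. Since $4\kappa\mu\le1/4$, \eqref{eqn:compare} becomes
\begin{equation}\label{eqn:angle}
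\inner g{\hat g}\ge\frac34\norm{\hat g}^2+\frac\gamma\mu\norm g^2-O(\gamma\eps).
\end{equation}
Use the same pair $(y,v)$ as a candidate in the definition of $V_{k+1}$. By \eqref{eqn:w} and $\rho_{k+1}-\rho_k\le L$, the vectors $\xi$ and $\zeta$ are replaced by
\[
\xi-\gamma g+O(\gamma^2)\qquad\text{and}\qquad\zeta-\gamma g+O(\gamma\eps).
\]
Since $\xi-\gamma g=O(\eps)$ and $\zeta-\gamma g=O(\gamma)$, expanding the two squares gives
\[
V_{k+1}\le V_k-\gamma\inner{\hat g}g+\frac{3\gamma^2}{4\mu}\norm g^2+O(\gamma^2\eps)
\overset{\eqref{eqn:angle}}{\le}V_k-\frac{3\gamma}4\norm{\hat g}^2-\frac{\gamma^2}{4\mu}\norm g^2+O(\gamma^2\eps).
\]
The error term is at most $\frac14\gamma\norm{\hat g}^2+O(\gamma^3)$. Since $\eps^2\le2\norm{\hat g}^2+2\gamma^2$ and $\mu\le1$, we obtain \eqref{eqn:descent}.

\emph{Proof of \eqref{eqn:stable}.} By \eqref{eqn:compare}, $\inner{g_j}{w_j-\hat w_j}\ge\gamma_j\norm{g_j}^2-O(d_j^2+\eps_k^2)$. Hence
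\[
\norm{w_j^+-\hat w_j}^2\le d_j^2+\gamma_j\,O(d_j^2+\eps_k^2).
\]
The vector $w_{j+1}-\hat w_{j+1}$ differs from $w_j^+-\hat w_j$ by $O(\gamma_j^2)=O(\gamma_j\eps_k)$. It follows that
\[
d_{j+1}^2+\eps_k^2\le(1+O(\gamma_j))(d_j^2+\eps_k^2).
\]
As $d_k=O(\eps_k)$, we get $d_j=O(\eps_k)$ in the stated range. Finally, $\norm{w_j-w_k}\le d_j+d_k+O(\gamma_k)$.
\end{proof}

\section{Convergence Analysis}\label{sec:convergence}
We state the results for $z_k$. They transfer to $x_k$, because $\norm{x_k-z_k}=O(\gamma_k)$ by Lemma~\ref{lem:bounded}. Put $\Delta:=1+\max_\cC F-\min_\cC F$.

\subsection{The Analysis of Global Convergence}
\begin{theorem}\label{thm:complexity}
Suppose Assumption~\ref{ass:main} holds. There are $\bar\rho$ and $C$, depending only on $L$, such that Algorithm~\ref{alg:admm} with $\rho_0\ge\bar\rho$ has the following properties.
\begin{enumerate}[(i)]
\item If $\rho_k\equiv\rho$, then for every $K\ge1$,
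\[
\frac1K\sum_{k=1}^K\sigma(z_k)^2\le C\Big(\frac{\rho\Delta}K+\frac1{\rho^2}\Big),\qquad
\frac1K\sum_{k=1}^K\norm{g_k}^2\le C\Big(\frac{\rho^2\Delta}K+\frac1\rho\Big).
\]
\item If $\rho_k=(k+k_0)^{1/3}$, then $\min_{k\le K}\sigma(z_k)\le C\sqrt\Delta\,K^{-1/3}$ for all $K\ge k_0$.
\item If $\sum_k\rho_k^{-1}=\infty$ and $\sum_k\rho_k^{-3}<\infty$, then $\sigma(z_k)\to0$. Hence every accumulation point of $\{z_k\}$ is stationary.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eqn:Vupper} and \eqref{eqn:Vlower}, $\min_\cC F-O(1)\le V_k\le\max_\cC F+O(1)$. Sum \eqref{eqn:descent} and use $\sigma(z_k)=O(\eps_k)$. For all $1\le K_1\le K_2$, this gives
\begin{equation}\label{eqn:sum}
\sum_{k=K_1}^{K_2}\big(\gamma_k\sigma(z_k)^2+\gamma_k^2\norm{g_k}^2\big)=O\Big(\Delta+\sum_{k=K_1}^{K_2}\gamma_k^3\Big).
\end{equation}
Part (i) is immediate. For (ii), take $K_1=\lceil K/2\rceil$ and $K_2=K$. On this range $\sum\gamma_k^3=O(1)$, and $\sum\gamma_k$ is of order $K^{2/3}$.

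For (iii), \eqref{eqn:sum} gives $\sum_k\gamma_k\sigma(z_k)^2<\infty$. Also $|\sigma(z_{k+1})-\sigma(z_k)|\le\norm{z_{k+1}-z_k}=O(\gamma_k)$. Suppose $\sigma(z_k)\ge2\tau>0$ for infinitely many $k$. After each such large $k$, we have $\sigma(z_j)\ge\tau$ on a stretch of indices whose $\gamma_j$ add up to a fixed multiple of $\tau$. Each stretch contributes a fixed multiple of $\tau^3$ to a convergent series, which is impossible.
\end{proof}

\subsection{The Analysis of the Last Iterate}
The next theorem applies to all subanalytic problems, and in particular to compressed modes and SPCA with arbitrary data. Here the constants may also depend on $F$.

\begin{theorem}\label{thm:last}
Suppose Assumption~\ref{ass:main} holds, $\cV$ is finite, and \eqref{eqn:loj} holds. Let $\rho_0$ be sufficiently large.
\begin{enumerate}[(i)]
\item If $\rho_k\equiv\rho$, then $\limsup_{k\to\infty}\sigma(z_k)\le C\rho^{-1/(2\vartheta)}$, where $C$ is independent of $\rho$.
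\item If $\rho_k=(k+k_0)^s$ with $3/5<s\le1$, then $\{x_k\}$ and $\{z_k\}$ converge to the same stationary point.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $1/\vartheta\le2$, \eqref{eqn:near} and \eqref{eqn:loj} imply
\begin{equation}\label{eqn:lojV}
\dist(V_k,\cV)=O(\eps_k^{1/\vartheta}).
\end{equation}

(i) Let $\tau=C'\gamma^{1/\vartheta}$ with $C'$ large. If $\dist(V_k,\cV)\ge\tau/2$, then \eqref{eqn:lojV} and \eqref{eqn:descent} give $V_{k+1}\le V_k-C_*\gamma^3$. In every case $V_{k+1}\le V_k+C_*\gamma^3\le V_k+\tau/2$. Take $\rho$ so large that distinct elements of $\cV$ are more than $2\tau$ apart. Then, for each $F_*\in\cV$, either of the inequalities $V_k<F_*+\tau$ and $V_k<F_*-\tau$ persists once it holds.

The sequence $\{V_k\}$ is bounded below. So it comes within $\tau/2$ of some $F_*\in\cV$ infinitely often, and hence $|V_k-F_*|\le\tau$ for all large $k$. Sum \eqref{eqn:descent} over the $\lceil\rho\rceil$ indices preceding a large $k$. One of these indices, say $j$, satisfies $\eps_j^2=O(\tau+\gamma^2)=O(\tau)$. By \eqref{eqn:stable},
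\[
\sigma(z_k)\le\sigma(z_j)+\norm{z_k-z_j}=O(\eps_j)=O(\sqrt\tau).
\]

(ii) Put $r_k=\sum_{j\ge k}\gamma_j^3=O(k^{1-3s})$. By \eqref{eqn:descent}, $V_k+C_*r_k$ decreases to a limit $F_*$. The differences $W_k:=V_k+C_*r_k-F_*>0$ satisfy $W_k-W_{k+1}\ge\gamma_k\eps_k^2/4$. Since $\sum_k\gamma_k=\infty$, we have $\liminf_k\eps_k=0$, so $F_*\in\cV$ by \eqref{eqn:lojV}. For large $k$, the element of $\cV$ nearest to $V_k$ is $F_*$. Hence $W_k^\vartheta=O(\eps_k+r_k^\vartheta)$. By concavity of $t\mapsto t^{1-\vartheta}$, there is $c>0$ with
\[
W_k^{1-\vartheta}-W_{k+1}^{1-\vartheta}\ge c\,\frac{\gamma_k\eps_k^2}{\eps_k+r_k^\vartheta}\ge c\,\gamma_k(\eps_k-r_k^\vartheta).
\]
The series $\sum_k\gamma_kr_k^\vartheta$ converges, because $s+\vartheta(3s-1)\ge(5s-1)/2>1$. Therefore $\sum_k\gamma_k\eps_k<\infty$.

Divide the indices into consecutive blocks $I_1,I_2,\dots$ with $1\le\sum_{k\in I_i}\gamma_k\le2$. Let $k_i$ minimize $\eps_k$ over $I_i$. Then $\eps_{k_i}\le\sum_{k\in I_i}\gamma_k\eps_k$, so $\sum_i\eps_{k_i}<\infty$. By \eqref{eqn:stable}, $\norm{w_j-w_{k_i}}=O(\eps_{k_i})$ for $k_i\le j\le k_{i+1}$. Thus $\{w_k\}$ is a Cauchy sequence. The sequences $\{x_k\}$ and $\{z_k\}$ have the same limit as $\{w_k\}$, and this limit is stationary by Theorem~\ref{thm:complexity}(iii).
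\end{proof}

\section{Nonconvergence with a Fixed Penalty}\label{sec:failure}
Suppose a kink of $\psi$ crosses $\cM$ at a small angle $\theta$. Near the crossing, the primal variable and the multiplier rotate around their optimal values. The method damps this rotation at a rate of order $\theta^2$. Negative curvature of the Lagrangian amplifies it at a rate of order $1/\rho$. We build one problem that has such crossings at all scales.

Let $\cM=\mathrm{St}(2,1)$ be the unit circle. For $j\ge j_0$, where $j_0$ is large, put $\alpha_j=2^{-j}$. Define $\theta_j\in(0,\pi/2)$ by $\sin\theta_j=2\sin^3\alpha_j\cos\alpha_j$, so that $\theta_j\sim2\alpha_j^3$. Let
\[
p_j=(\sin\alpha_j,\cos\alpha_j),\qquad n_j=(\sin(\alpha_j-\theta_j),\cos(\alpha_j-\theta_j)),\qquad\ell_j(Q)=\inner{n_j}Q-\cos\theta_j .
\]
Let $\chi$ be a convex $C^2$ function with bounded second derivative and $\chi(t)=t^4/4$ for $|t|\le2$. We take
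\begin{equation}\label{eqn:example}
f(Q)=\chi([Q]_1),\qquad\psi(Q)=\max\Big\{0,\ \sup_{j\ge j_0}\ell_j(Q)\Big\},
\end{equation}
where $[Q]_1$ is the first coordinate of $Q$. The function $\psi$ is convex and $1$-Lipschitz, so Proposition~\ref{prop:examples} applies.

\begin{theorem}\label{thm:failure}
There is $c_0>0$ with the following property. For every sufficiently large $\rho$, there is an arc of $\cM$ of length $1/\rho$ such that MADMM and SOC for \eqref{eqn:example}, run with the fixed penalty $\rho$ from any point of this arc and with zero initial multipliers, satisfy
\[
\norm{g_k}\ge c_0\rho^{-1/2}\quad\text{for all }k,\qquad\liminf_{K\to\infty}\frac1K\sum_{k=1}^K\sigma(z_k)^2\ge c_0\rho^{-2}.
\]
In particular, the primal--dual iterates do not converge, and $\{z_k\}$ does not converge to a stationary point.
\end{theorem}
\begin{proof}
Let $\gamma=1/\rho$, and let $\eta\in(0,1)$ be a small constant that is fixed in Step 5. We take $\gamma$ small in terms of $\eta$. The constants in $O(\cdot)$ are independent of $\gamma$ and $\eta$. Since $\theta_j^2/\theta_{j+1}^2\to64$, we can choose $j$ with
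\[
\eta\gamma/100\le\theta_j^2\le\eta\gamma .
\]
We drop the index $j$. Note that $\gamma=o(\theta)$.

\medskip\noindent\emph{Step 1: the problem near $p$.}
For $i\ne j$, the angle between $n_i$ and $p$ is at least $\max\{\alpha_i,\alpha\}/4$. Hence
\[
\ell_i(p)\le\theta_i^2/2-\max\{\alpha_i,\alpha\}^2/40<-\theta .
\]
So $\psi=\max\{0,\ell\}$ on the ball of radius $\theta$ around $p$. Put
\[
e=(\cos\alpha,-\sin\alpha),\qquad t=\cos\theta\,e+\sin\theta\,p,\qquad Q(s)=\cos s\,p+\sin s\,e .
\]
Then $n=\cos\theta\,p-\sin\theta\,e$ and $t\perp n$. Moreover,
\[
\inner t{Q(s)}=\sin(\theta+s),\qquad\ell(Q(s))=\cos(\theta+s)-\cos\theta .
\]
We have $\inner{\nabla f(p)}e=\frac12\sin\theta$, so $\nabla f(p)+n/2$ is normal to $\cM$ at $p$. Thus $p$ is a KKT point with multiplier $n/2$.

The derivative of $(f+\psi)(Q(s))$ equals $\theta/2+o(\theta)$ for $0<s\le\theta/4$. It is at most $-\theta/4+o(\theta)$ for $-\theta/4\le s<0$. Write $\bar p=p$ for MADMM and $\bar p=(p,p)$ for SOC. For $u\in\cC$ with $0<\norm{u-\bar p}\le\theta/5$, we conclude that $F(u)>F(\bar p)$ and $\dist(0,\partial F(u))\ge\theta/10$. Consequently,
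\begin{equation}\label{eqn:sigmalow}
\sigma(z)\ge\norm{z-\bar p}\quad\text{whenever }\norm{z-\bar p}\le\theta/10 .
\end{equation}
Condition (A2) at $\bar p$, with the KKT multipliers bounded by (A3), also gives
\begin{equation}\label{eqn:minorant}
F(u)\ge F(\bar p)-\kappa\norm{u-\bar p}^2,\quad\forall\,u\in\cC .
\end{equation}
The arc in the statement is $\{Q(s):0\le s\le\gamma\}$. For SOC, both components of $z_0$ equal the chosen point. The function $\psi$ vanishes on this arc, so $\lambda_0=0\in\partial\varphi_2(z_0)$.

\medskip\noindent\emph{Step 2: the iterates stay within $O(\gamma)$ of $\bar p$.}
Put $d_k=\norm{w_k-\bar p}$ and $W_k=V_k-F(\bar p)$. Combine \eqref{eqn:Vupper}, \eqref{eqn:Vlower} and \eqref{eqn:minorant}. Since $2\kappa\mu^2\le\mu/8$, we obtain
\[
\tfrac{3\mu}8\norm{\hat g_k}^2\le O(d_k^2+\gamma\eps_k),\qquad\text{hence}\qquad\eps_k=O(d_k+\gamma).
\]
Suppose $d_k\le c_1\theta$, where $c_1$ is a small constant. Then $u_k'$ is within $\theta/5$ of $\bar p$, so $F(u_k')\ge F(\bar p)$. Now \eqref{eqn:Vlower} gives $W_k\ge\frac\mu8\eps_k^2-O(\gamma^2)$. By \eqref{eqn:sigmalow}, $d_k\le\sigma(z_k)+O(\gamma)=O(\eps_k)$. By \eqref{eqn:Vupper}, $W_k\le C\eps_k^2$ for a constant $C\ge1$. Hence \eqref{eqn:descent} yields
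\[
W_{k+1}\le\Big(1-\frac\gamma{4C}\Big)W_k+C_*\gamma^3 .
\]
Initially $d_1=O(\gamma)$ and $W_1\le O(\gamma^2)$. The recursion preserves the bound $W_k\le C'\gamma^2$ for a large constant $C'$. This bound implies $\eps_k=O(\gamma)$ and $d_k=O(\gamma)$, and then $d_{k+1}\le d_k+O(\gamma)\le c_1\theta$. By induction,
\[
d_k=O(\gamma),\qquad|W_k|=O(\gamma^2)\qquad\text{for all }k\ge1 .
\]

\medskip\noindent\emph{Step 3: $\norm{g_k}=O(\sqrt\gamma)$ for all $k$.}
Apply \eqref{eqn:identity} to iteration $k+1$, with $(y,v,\hat a,\hat\lambda)=(x_{k+1},z_k,a_k,\lambda_k)$. Its last term vanishes. Let $\delta w,\delta g,\delta x,\delta z$ denote the differences between the two iterations. By \eqref{eqn:hypo},
\[
\inner{\delta g}{\delta w}\ge\gamma\norm{\delta g}^2-\kappa\big(\norm{\delta x}^2+\norm{\delta z}^2\big),\qquad\inner{\delta w}{\delta z}\ge(1-\kappa\gamma)\norm{\delta z}^2 .
\]
The second inequality gives $\norm{\delta z}\le2\norm{\delta w}$. Since $\delta x=\delta z-\gamma\,\delta g$, the first then gives
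\[
\norm{\delta w-\gamma\,\delta g}^2\le(1+24\kappa\gamma)\norm{\delta w}^2,\qquad\text{that is,}\qquad\norm{g_{k+1}}^2\le(1+24\kappa\gamma)\norm{g_k}^2 .
\]
By \eqref{eqn:descent} and Step 2, any $\lceil\rho\rceil$ consecutive indices contain one with $\norm{g_k}^2=O(\gamma)$. In the first $x$-update, compare the minimizer with $z_0$. By convexity of $f$, $\norm{g_0}$ is at most twice the norm of $\nabla f$ at the starting point, which is $O(\theta)$. These three facts prove the claim.

\medskip\noindent\emph{Step 4: two slow variables.}
We describe iteration $k$ of both methods in a common notation.
\begin{itemize}
\item For MADMM, let $m=1$, $P=Q=x_{k+1}$, $R=z_k$ and $G=g_k$. Write $\lambda_k=\beta n$ and $a_k=\nabla f(Q)-\nu Q$. Put
\[
A_k=\inner t{w_k-p},\qquad B_k=\inner n{w_k-p}-\gamma/2 .
\]
\item For SOC, let $m=2$, $x_{k+1}=(P,P)$, $z_k=(Q,R)$ and $\lambda_k=(-\nu Q,\beta n)$. Let $G$ be the sum of the two components of $g_k$. With $w_k=(w',w'')$, put
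\[
A_k=\tfrac12\inner t{w'+w''-2p},\qquad B_k=\tfrac12\inner n{w''-w'}-\gamma/2 .
\]
\end{itemize}
In both cases $\beta\in[0,1]$, and $\ell(R)=0$ if $0<\beta<1$. Also $Q=Q(s)$ with $s=O(\gamma)$, and
\[
G=\nabla f(P)-\nu Q+\beta n=O(\sqrt\gamma),\qquad\norm{Q-R}=O(\gamma^{3/2}).
\]
The relation $w_{k+1}=w_k-\gamma g_k$ gives the exact equations
\begin{equation}\label{eqn:exact}
m(A_{k+1}-A_k)=\gamma\nu\sin(\theta+s)-\gamma\inner t{\nabla f(P)},\qquad m(B_{k+1}-B_k)=\ell(Q)-\ell(R).
\end{equation}
The $n$-component of $G$ shows that $\nu=\beta+O(\sqrt\gamma)$. Next, $\ell(Q)=-\theta s-s^2/2+o(\gamma^2)$, so $\ell(R)=O(\gamma^{3/2})$. It follows that
\begin{equation}\label{eqn:AB}
A_k=s+O(\gamma^{3/2}),\qquad B_k=\gamma(\beta-\tfrac12)+O(\gamma^{3/2}).
\end{equation}
Near $p$ the Hessian of $f$ is $O(\alpha^2)=o(1)$. Therefore
\[
\inner t{\nabla f(P)}=\tfrac12\sin\theta\cos\theta+\sin\theta\sin^4\alpha+o(\gamma)=\theta/2+o(\gamma).
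\]
Insert these estimates into \eqref{eqn:exact}, and use $\theta\gamma^{3/2}\le\sqrt\eta\,\gamma^2$. We obtain
\begin{equation}\label{eqn:slow}
\begin{aligned}
m(A_{k+1}-A_k)&=\theta B_k+\tfrac\gamma2A_k+O(A_k^2+B_k^2+\sqrt\eta\,\gamma^2),\\
m(B_{k+1}-B_k)&=-\theta A_k-\ell(R)+O(A_k^2+B_k^2+\sqrt\eta\,\gamma^2).
\end{aligned}
\end{equation}
Both $A_k$ and $B_k$ are $O(\gamma)$. Their increments are at most $\gamma\norm{g_k}=O(\gamma^{3/2})$ in absolute value.

\medskip\noindent\emph{Step 5: the oscillation never dies out.}
Consider the quadratic form
\[
E(A,B)=A^2+B^2+\frac\gamma{2\theta}AB .
\]
Since $\gamma=o(\theta)$, it is convex and lies between $\frac12(A^2+B^2)$ and $2(A^2+B^2)$. A direct calculation gives
\[
\big\langle\nabla E(A,B),\,(\theta B+\tfrac\gamma2A,\,-\theta A)\big\rangle=\tfrac\gamma2E(A,B).
\]
Let $E_k=E(A_k,B_k)$, and let $c\in(0,1/10]$ be a small constant. We claim that $E_k\ge c^2\gamma^2$ for all $k$.

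The claim holds for $k=0$, because $\beta=0$ there. If $E_k\ge4c^2\gamma^2$, then $E_{k+1}\ge c^2\gamma^2$, because the increments are $O(\gamma^{3/2})$. Now let $c^2\gamma^2\le E_k\le4c^2\gamma^2$. Then $|B_k|\le3c\gamma$, so \eqref{eqn:AB} gives $0<\beta<1$ and hence $\ell(R)=0$. By convexity of $E$ and \eqref{eqn:slow},
\[
m(E_{k+1}-E_k)\ge\tfrac\gamma2E_k-O\big(c\gamma\,(c^2+\sqrt\eta)\gamma^2\big)\ge c\gamma^3\big(c/2-O(c^2+\sqrt\eta)\big).
\]
We first fix $c$ and then $\eta$ so that the right side is nonnegative. This proves the claim. From now on the constants may depend on $c$ and $\eta$, so $\theta$ is of order $\sqrt\gamma$.

The claim implies $A_k^2+B_k^2\ge c^2\gamma^2/2$. If $|B_k|\ge c\gamma/2$, the first equation of \eqref{eqn:slow} gives $m|A_{k+1}-A_k|\ge c\theta\gamma/2-O(\gamma^2)$. Otherwise $\ell(R)=0$ and $|A_k|\ge c\gamma/2$, and the second equation gives the same bound for $m|B_{k+1}-B_k|$. In both cases $\norm{g_k}\ge c\theta/8$. This is the first assertion.

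For the second assertion, \eqref{eqn:slow} gives
\[
m(A_{k+1}B_{k+1}-A_kB_k)=\theta(B_k^2-A_k^2)-A_k\ell(R)+O(\gamma^3).
\]
Since $\theta A_k$ and $\ell(R)$ are $O(\gamma^{3/2})$, it follows that
\[
\tfrac12c^2\theta\gamma^2\le\theta(A_k^2+B_k^2)\le m(A_{k+1}B_{k+1}-A_kB_k)+O(\gamma^{3/2})|A_k|+O(\gamma^3).
\]
Average over $k=1,\dots,K$. The first term on the right telescopes, so $\liminf_K\frac1K\sum_{k\le K}|A_k|$ is at least a fixed multiple of $\gamma$. By \eqref{eqn:sigmalow} and \eqref{eqn:AB}, $\sigma(z_k)\ge|A_k|/2-O(\gamma^{3/2})$. The second assertion now follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{remark}
For a given $\rho$, the proof uses only one piece $\ell_j$ of $\psi$, and the constants of Sec.~\ref{sec:framework} depend only on $L$. So for each large $\rho$ the same failure occurs with the single hinge $\psi=\max\{0,\ell_j\}$. Even for polyhedral $\psi$, no penalty threshold that depends only on $\cM$, $f$ and the Lipschitz constant of $\psi$ can guarantee convergence.
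\end{remark}

\section{Conclusion}\label{sec:conclusion}
We have determined the worst-case behavior of SOC and MADMM with large penalties. A fixed penalty $\rho$ yields a long-run root-mean-square stationarity of order $1/\rho$ and a KKT residual of order $1/\sqrt\rho$, and neither order can be improved. Letting the penalty grow slowly, with no other change, makes the primal iterates converge to a KKT point on every subanalytic problem.

Some questions remain. Theorem~\ref{thm:last} does not assert convergence of the multipliers. The regularizer in \eqref{eqn:example} has countably many affine pieces, and we do not know whether a single $\ell_1$-regularized instance can defeat all large fixed penalties. Finally, the counterexample suggests increasing the penalty only when the residual $g_k$ stalls. It would be useful to analyze such a rule, which could keep the penalty bounded on well-conditioned problems.

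\end{document}
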